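\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tf}{tf}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dvol}{dV}
\newcommand{\lv}{\lvert}
\newcommand{\rv}{\rvert}
\newcommand{\lV}{\lVert}
\newcommand{\rV}{\rVert}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{The optimal range in the Obata--V\'etois theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq4$. We show that constancy of $Q+a\sigma_2$ forces every closed conformally Einstein $n$-manifold with nonnegative Yamabe constant to be Einstein if and only if $-4\leq a\leq0$. Nothing is assumed about the sign of the scalar curvature. This answers a question of Case in these dimensions. Rigidity comes from an obstacle problem and a convexity property of the conformal primitive. For every other value of $a$ we construct a counterexample with positive Yamabe constant. In dimension three we prove rigidity for $-5/2\leq a\leq0$.
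\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

By a theorem of Obata~\cite{Obata}, a metric of constant scalar curvature in the conformal class of a closed Einstein manifold is itself Einstein. V\'etois~\cite{Vetois} proved the analogue for the fourth-order $Q$-curvature when the Einstein constant is positive. Building on this and on work of Gursky~\cite{Gursky1997} on the four-sphere, Case~\cite{Case} studied the family
\begin{equation*}
 I_a:=Q+a\sigma_2,\qquad Q:=-\Delta J-2\lv P\rv^2+\frac n2J^2,\qquad \sigma_2:=\frac12\bigl(J^2-\lv P\rv^2\bigr),
\end{equation*}
where $P$ is the Schouten tensor, $J:=\tr P$, and $-\Delta\geq0$. He showed that a closed conformally Einstein manifold with constant $I_a$ and \emph{nonnegative scalar curvature} is Einstein when $a$ lies in a certain compact interval about zero~\cite[Theorem~1.1]{Case}. For a smaller, disconnected set of parameters he needed only a nonnegative Yamabe constant~\cite[Theorem~1.2]{Case}. He raised the question of whether these two ranges are optimal.

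Li and Wei~\cite{LiWei} enlarged Case's interval. The strongest results so far are due to Wu~\cite{Wu}, who treats $n\geq4$ and positive Yamabe constant. Assuming $J\geq0$, he proves rigidity for all $a\geq-4$. Without that assumption, his results and those of V\'etois give rigidity for
\begin{equation}
 \label{eqn:known}
 a\in\left[-4,-\frac{2(n-2)}{n-1}\right]\cup\{0\}.
\end{equation}
In the other direction, Wu constructs counterexamples on $S^n$ for $a<-4$ sufficiently close to $-4$. Earlier, Gursky and Malchiodi~\cite{GM2012} had found counterexamples on $S^4$ for $a=-\frac{64}{9}$ and $a=-\frac{232}{27}$, and had discussed an extension to $a<-\frac{16}{3}$.

We determine, for each $n\geq4$, exactly which $I_a$ satisfy Obata's theorem with no hypothesis on the scalar curvature. Our first result removes that hypothesis on all of $[-4,0]$.

\begin{theorem}
 \label{rigidity}
 Let $a\in[-4,0]$ if $n\geq4$, and let $a\in[-\frac52,0]$ if $n=3$. If $(M^n,g)$ is closed and conformally Einstein, has nonnegative Yamabe constant, and has constant $I_a$, then $g$ is Einstein.
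\end{theorem}

Our second result shows that no further value of $a$ can be added. Set
\begin{equation*}
 a_n:=-\frac{n(n+4)}{n-1}<-4 .
\end{equation*}

\begin{theorem}
 \label{sharpness}
 Let $n\geq4$ and $a\notin[-4,0]$. There is a closed Einstein manifold $(M^n,g_0)$ of positive scalar curvature and a metric $g\in[g_0]$ which has constant $I_a$ and is not Einstein. Moreover:
 \begin{enumerate}
  \item If $a<-4$ and $a\neq a_n$, then one can take the round $S^n$. If $a_n<a<-4$, then $g$ can also be chosen to have positive scalar curvature.
  \item If $a>0$, then one can take $S^2\times S^{n-2}$.
 \end{enumerate}
\end{theorem}

Thus V\'etois' theorem sits at an endpoint of the optimal range, and for no $a>0$ can the assumption $J\geq0$ be dropped from the theorems of Case and Wu. The transition at $a=0$ is easy to see on a flat four-torus. If $g=e^{2w}\lv dx\rv^2$ with $w=w(x_1)$, then $e^{4w}I_a=\bigl(w'''+\frac a2(w')^3\bigr)'$, and for $a>0$ the equation $w'''+\frac a2(w')^3=0$ has nonconstant periodic solutions.

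We do not determine the optimal range in dimension three. Nor do we decide what happens on the round sphere itself when $a>0$ or $a=a_n$.

The main step toward Theorem~\ref{rigidity} is a maximum principle which does not require $I_a$ to be constant.

\begin{theorem}
 \label{positivity}
 Let $n\geq3$ and $a\in[-4,0]$. If $(M^n,g)$ is closed and conformally Einstein, has nonnegative Yamabe constant, and has $I_a>0$, then $J>0$.
\end{theorem}

For the parameters~\eqref{eqn:known} this is known, for two unrelated reasons. On the interval, $J$ is a supersolution of the conformal Laplacian~\cite{Gursky1998,Case}. At $a=0$ one uses the linearity of the Paneitz operator~\cite{GM2015,Vetois}; in that case Li~\cite{Li} has removed the conformally Einstein assumption when $n\geq5$. Neither argument applies in between.

Our proof runs as follows. Let $\bar g$ be the smallest conformal metric above $g$ with nonnegative scalar curvature. It is scalar-flat wherever it differs from $g$, so $I_a^{\bar g}\leq0$ there. Hence, along a monotone path from $g$ to $\bar g$, the conformal primitive of $I_a$ starts out increasing and ends nonincreasing. We show that the primitive is convex along the path on which a suitable power of the conformal factor (its logarithm if $n=4$) is affine. Therefore $\bar g=g$. This is a nonlinear relative of the dual cone method for polyharmonic operators~\cite{GazzolaGrunau}. In dimension four, convexity of the primitive was used by Chang and Yang~\cite{ChangYang} to prove uniqueness of extremals. Once $J>0$ is known, Theorem~\ref{rigidity} follows from Wu's argument.

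The examples on $S^n$ are rotationally symmetric and, like those in~\cite{GM2012,Wu}, are found by shooting from the equator; we use Wa\.zewski's topological method. The remaining examples have conformal factors pulled back from $S^2$ and are found variationally.

Section~\ref{sec:identities} collects the identities we need and recalls Wu's argument. Section~\ref{sec:rigidity} contains the proofs of Theorems~\ref{rigidity} and~\ref{positivity}, and Section~\ref{sec:sharpness} that of Theorem~\ref{sharpness}.

\section{Some conformal identities}
\label{sec:identities}

Throughout, $(M^n,g_0)$, $n\geq3$, is closed and connected, with $\Ric_{g_0}=(n-1)\lambda g_0$ and $\lambda\geq0$. We set
\begin{equation*}
 J_0:=\frac{n\lambda}{2},\qquad t:=-\frac a4,\qquad \beta:=\frac{(n-1)(a+4)}{2n},\qquad c:=\frac{n-4}{2}+\beta .
\end{equation*}
The interval in~\eqref{eqn:known} is $0\leq\beta\leq1$. Let $E:=\tf P$ be the trace-free part of $P$, and let $L_2:=-\Delta+\frac{n-2}{2}J$ be the conformal Laplacian. Every metric satisfies
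\begin{align}
 \label{eqn:Ia}
 I_a&=-\Delta J+(a+4)\sigma_2+\frac{n-4}{2}J^2=-\Delta J-\frac{a+4}{2}\lv E\rv^2+cJ^2,\\
 \label{eqn:L2J}
 L_2J&=I_a+\frac{a+4}{2}\lv E\rv^2+(1-\beta)J^2 .
\end{align}

We begin with Obata's identity and a known consequence (cf.\ \cite{LiWei,Wu}).

\begin{lemma}
 \label{obata}
 Let $g=u^2g_0$. Then, with respect to $g$, we have $\Delta u\geq-uJ$ and
 \begin{align*}
  \int_Mu\lv E\rv^2\dvol&=-\frac{n-1}{n}\int_MJ\Delta u\dvol,\\
  \int_MuI_a\dvol&=(\beta-1)\int_MJ\Delta u\dvol+c\int_MuJ^2\dvol .
 \end{align*}
\end{lemma}

\begin{proof}
 The Einstein condition reads $\nabla^2u=-uP+\frac12u^{-1}(\lv\nabla u\rv^2+\lambda)g$. Its trace gives the inequality. Pairing it with $E$ and using $\operatorname{div}E=\frac{n-1}{n}dJ$ gives the first identity. The second then follows from~\eqref{eqn:Ia}.
\end{proof}

The next result is due to Wu~\cite[Theorem~A]{Wu} when $n\geq4$ and $\lambda>0$. We give a version of his argument, since we also need it in the remaining cases.

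\begin{proposition}
 \label{wu}
 Suppose that $a\geq-4$ and $c\geq0$. If $g\in[g_0]$ has $J\geq0$ and constant $I_a$, then $g$ is Einstein.
\end{proposition}

\begin{proof}
 Let $J_\ast:=\min J$. Evaluating~\eqref{eqn:Ia} at a minimum point gives $I_a\leq cJ_\ast^2$. By Lemma~\ref{obata},
 \begin{equation*}
  0\geq(\beta-1)\int_M(J-J_\ast)\Delta u\dvol+c\int_Mu(J^2-J_\ast^2)\dvol .
 \end{equation*}
 If $\beta<1$, then the first summand is a positive multiple of $\int u\lv E\rv^2$, so $E=0$. If $\beta\geq1$, then the right side is at least $\int u(J-J_\ast)\bigl(\frac{n-2}{2}J+cJ_\ast\bigr)$. Thus $J$ is constant, and $E=0$ by Lemma~\ref{obata}.
\end{proof}

We next write down a conformal primitive of $I_a$. In formulas for functionals, unmarked derivatives and integrals refer to $g_0$. For $w\in W^{2,2n}(M)\subset C^1(M)$ set $g_w:=e^{2w}g_0$ and
\begin{align*}
 \mF(w)&:=\frac12\int_M(J^{g_w})^2\dvol_{g_w}+(a+4)\mG(w),\\
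 8\mG(w)&:=\int_Me^{(n-4)w}\bigl(2(n-1)\lambda-2\Delta w-(n-3)\lv\nabla w\rv^2\bigr)\lv\nabla w\rv^2\dvol\\
 &\qquad+n(n-1)\lambda^2\int_M\ell(w)\dvol,
\end{align*}
where $\ell(w):=e^{(n-4)w}/(n-4)$ if $n\neq4$ and $\ell(w):=w$ if $n=4$.

\begin{lemma}
 \label{primitive}
 If $w,\phi\in W^{2,2n}(M)$, then
 \begin{equation}
  \label{eqn:variation}
  \mF'(w)\phi=\int_M\left(-J\Delta\phi+\frac{n-4}{2}J^2\phi+(a+4)\sigma_2\phi\right)\dvol,
 \end{equation}
 the right side being computed with respect to $g_w$. If $w$ is smooth, then this equals $\int\phi I_a^{g_w}\dvol_{g_w}$.
\end{lemma}

\begin{proof}
 Both sides are continuous in $w$ and $\phi$, so we may take them smooth. The first two terms are the variation of $\frac12\int J^2$. Since $P^{g_w}=\frac12(\lambda-\lv\nabla w\rv^2)g_0-\nabla^2w+dw\otimes dw$, we have
 \begin{multline*}
  8e^{4w}\sigma_2^{g_w}=4(\Delta w)^2-4\lv\nabla^2w\rv^2+8\nabla^2w(\nabla w,\nabla w)+4(n-3)\lv\nabla w\rv^2\Delta w\\
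  +(n-1)\bigl((n-4)\lv\nabla w\rv^4-4\lambda\Delta w-2(n-2)\lambda\lv\nabla w\rv^2+n\lambda^2\bigr).
 \end{multline*}
 Integration by parts and the Bochner formula show that the Euler--Lagrange operator of $8\mG$ is $e^{(n-4)w}$ times the right side.
\end{proof}

Taking $\phi=1$ shows that if $n\neq4$, then
\begin{equation}
 \label{eqn:total}
 (n-4)\mF(w)=\int_M\left(\frac{n-4}{2}(J^{g_w})^2+(a+4)\sigma_2^{g_w}\right)\dvol_{g_w},
\end{equation}
which is the total $I_a$-curvature when $w$ is smooth.

Finally, we expand $\mF$ using $e^{2w}J^{g_w}=J_0-\Delta w-\frac{n-2}{2}\lv\nabla w\rv^2$. If $n=4$, then
\begin{multline}
 \label{eqn:F4}
 2\mF(w)=\int_M\Bigl((\Delta w)^2+2t\lv\nabla w\rv^2\Delta w+t\lv\nabla w\rv^4\\
 +2(c-1)J_0\lv\nabla w\rv^2+2cJ_0^2w+J_0^2\Bigr)\dvol .
\end{multline}
If $n\neq4$, set $\epsilon:=\frac{2}{n-4}$, write $w=\epsilon\log v$, and set $S:=\lv\nabla v\rv^2/v$. Then the functional $\mE(v):=2\epsilon^{-2}\mF(w)$ is
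\begin{multline}
 \label{eqn:E}
 \mE(v)=\int_M\Bigl((\Delta v)^2+2t\epsilon S\Delta v+t\epsilon^2S^2\\
 +2(c-1)J_0\lv\nabla v\rv^2+\epsilon^{-1}cJ_0^2v^2\Bigr)\dvol .
\end{multline}

\section{Proofs of Theorems~\ref{rigidity} and~\ref{positivity}}
\label{sec:rigidity}

The parameters which need a new argument satisfy
\begin{equation}
 \label{eqn:gap}
 \beta>1\text{ and }a\leq0;\qquad\text{equivalently,}\qquad 0\leq t<\frac{n-2}{2(n-1)} .
\end{equation}
For them we introduce a new variable $\psi$. If $n=4$, set $\psi:=w$. Otherwise set
\begin{equation*}
 \psi:=v^{1+\delta},\qquad \gamma:=\frac{2}{1+\delta},\qquad
 \delta:=\begin{cases}t\epsilon,&n\geq5,\\ 8t/5,&n=3.\end{cases}
\end{equation*}
Then $0\leq\delta<1$ and $1<\gamma\leq2$. If $n\geq5$, then $c>1$, and~\eqref{eqn:E} becomes
\begin{equation}
 \label{eqn:E5}
 \mE=\int_M\Bigl((\Delta v+\delta S)^2+t(1-t)\epsilon^2S^2+2(c-1)J_0\lv\nabla v\rv^2+\frac{cJ_0^2}{\epsilon}v^2\Bigr)\dvol .
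\end{equation}
If $n=3$, then $c>0$. The identities $\frac32\int\lv\tf\nabla^2v\rv^2=\int\bigl((\Delta v)^2-3\lambda\lv\nabla v\rv^2\bigr)$ and $2\int v^{-1}\nabla^2v(\nabla v,\nabla v)=\int(S^2-S\Delta v)$ turn~\eqref{eqn:E} into
\begin{multline}
 \label{eqn:E3}
 \mE=\int_M\Bigl(\frac32\bigl\lv\tf\bigl(\nabla^2v+\delta v^{-1}dv\otimes dv\bigr)\bigr\rv^2+\delta(1-\delta)S^2\\
 +3c\lambda\lv\nabla v\rv^2-\frac98c\lambda^2v^2\Bigr)\dvol .
\end{multline}
In both formulas, the four summands are constant multiples of
\begin{equation}
 \label{eqn:summands}
 \psi^{\gamma-2}\lv\mD\psi\rv^2,\qquad \psi^{\gamma-4}\lv\nabla\psi\rv^4,\qquad \psi^{\gamma-2}\lv\nabla\psi\rv^2,\qquad \psi^\gamma,
\end{equation}
where $\mD=\Delta$ or $\mD=\tf\nabla^2$. All the constants are nonnegative, except for the last one in~\eqref{eqn:E3}.

\begin{lemma}
 \label{convexity}
 Assume~\eqref{eqn:gap}. Let $w_0,w_1\in W^{2,2n}(M)$ agree at some point, and let $w_s$, $s\in[0,1]$, be the path joining them along which $\psi$ is affine in $s$. Then $s\mapsto\mF(w_s)$ is convex.
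\end{lemma}

\begin{proof}
 \underline{Case 1}: $n\geq5$. If $1\leq\gamma\leq k$, then $(\psi,X)\mapsto\psi^{\gamma-k}\lv X\rv^k$ is jointly convex on $\{\psi>0\}$. Indeed, it is the $\gamma$-th power of $\psi\lv X/\psi\rv^{k/\gamma}$, the perspective of a nonnegative convex function. Thus each of the expressions~\eqref{eqn:summands} is convex in $s$.

 \underline{Case 2}: $n=4$. Here $0\leq t<\frac13$ and $c>1$. Let $\phi:=w_1-w_0$ and let $T$ be the symmetric part of $dw_s\otimes d\phi$. Differentiate~\eqref{eqn:F4} twice and use $\int\lv\nabla\phi\rv^2\Delta w_s=-2\int\langle\nabla^2\phi,T\rangle$ to obtain
 \begin{multline*}
  \frac{d^2}{ds^2}\mF(w_s)=\int_M\Bigl((1-2t)(\Delta\phi)^2-t\lv\nabla^2\phi\rv^2+2t(\Delta\phi+\tr T)^2\\
  +t\lv\nabla^2\phi-2T\rv^2+2(c-1)J_0\lv\nabla\phi\rv^2\Bigr)\dvol .
 \end{multline*}
 This is nonnegative, because $\int\lv\nabla^2\phi\rv^2\leq\int(\Delta\phi)^2$ by the Bochner formula.

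 \underline{Case 3}: $n=3$. If $\lambda=0$, argue as in Case~1. If $\lambda>0$, then after scaling and passing to a finite cover we may assume that $(M,g_0)$ is the unit sphere. Let $d$ be the distance from a point where $w_0=w_1$. Dilations centered at this point give unit round metrics $\phi_\rho^2g_0$, $0<\rho<1$, with $\phi_\rho\leq C\rho/(\rho^2+d^2)$. Using $\phi_\rho^2g_0$ as the background metric multiplies $v$ by $\phi_\rho^{1/2}$. So it does not change the path of metrics $g_{w_s}$, nor, by~\eqref{eqn:total}, the values of $\mF$ along it. The first three summands of~\eqref{eqn:E3} are convex in $s$, and $\partial_s^2(v_s^2)\leq C(\psi_1-\psi_0)^2\leq Cd^2$. Hence
 \begin{equation*}
  \frac{d^2}{ds^2}\mF(w_s)\geq-C\int_{S^3}\phi_\rho^4d^2\dvol_{g_0}\geq-C'\rho .
 \end{equation*}
 Now let $\rho\to0$.
\end{proof}

We can now compare $g$ with its envelope of nonnegative scalar curvature.

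\begin{proof}[Proof of Theorem~\ref{positivity}]
 Write $g=y^{4/(n-2)}g_0$ and $L:=L_2^{g_0}=-\Delta+\frac{n-2}{2}J_0$. If $\beta\leq1$, then~\eqref{eqn:L2J} and conformal covariance give $L(yJ^g)>0$. Thus $yJ^g$ has no nonpositive minimum. We may therefore assume~\eqref{eqn:gap}.

 We use the solution of the obstacle problem: there is a $\bar y\in W^{2,2n}(M)$ with
 \begin{equation*}
  \bar y\geq y,\qquad L\bar y\geq0,\qquad L\bar y=0\quad\text{in }\Omega:=\{\bar y>y\}.
 \end{equation*}
 If $\lambda=0$, take $\bar y:=\max y$. If $\lambda>0$, this is classical~\cite[Chapter~IV]{KS}: $\bar y$ is a weak limit, as $k\to\infty$, of solutions of $Ly_k=(Ly)^+\vartheta\bigl(k(y_k-y)\bigr)$, where $\vartheta$ decreases continuously from $1$ on $(-\infty,0]$ to $0$ on $[1,\infty)$. In both cases $\Omega\neq M$; for $\lambda>0$ this is because $L$ is injective.

 Suppose that $\Omega\neq\emptyset$. Let $w_s$ be the path of Lemma~\ref{convexity} from $g$ to $\bar g:=\bar y^{4/(n-2)}g_0$. Its velocity $\dot w_s$ is positive on $\Omega$ and zero elsewhere. Hence
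 \begin{equation*}
  \mF'(w_0)\dot w_0=\int_M\dot w_0I_a^g\dvol_g>0 .
 \end{equation*}
 The first and second derivatives of $\dot w_1\in W^{2,2n}(M)$ vanish almost everywhere on its zero set $M\setminus\Omega$, while $J^{\bar g}=0$ on $\Omega$. So~\eqref{eqn:variation} gives
 \begin{equation*}
  \mF'(w_1)\dot w_1=-\frac{a+4}{2}\int_\Omega\dot w_1\lv P^{\bar g}\rv_{\bar g}^2\dvol_{\bar g}\leq0 .
 \end{equation*}
 This contradicts Lemma~\ref{convexity}. Therefore $y=\bar y$, and $J^g\geq0$. At a zero of $J^g$, Equation~\eqref{eqn:Ia} would give $I_a\leq0$. Thus $J^g>0$.
\end{proof}

It remains to find the sign of the constant.

\begin{lemma}
 \label{sign}
 Under the hypotheses of Theorem~\ref{rigidity}, either $I_a>0$ or $g$ is Einstein.
\end{lemma}

\begin{proof}
 The assumption on $a$ gives $c\geq0$. Suppose that $I_a\leq0$. If $\beta\leq1$, then Lemma~\ref{obata} gives
 \begin{equation*}
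  0\geq\frac{n(1-\beta)}{n-1}\int_Mu\lv E\rv^2\dvol_g+c\int_MuJ^2\dvol_g .
 \end{equation*}
 As $1-\beta+c>0$, either $E=0$ or $J=0$, and the latter also implies $E=0$.

 Now assume~\eqref{eqn:gap} and write $g=g_w$. We show that $w$ is constant.

 If $n\geq5$, then $\mE(v)\leq0$ by~\eqref{eqn:total}, so~\eqref{eqn:E5} gives $\Delta\psi=0$.

 If $n=4$, then $\int I_a\dvol_g=\mF'(w)1=\int cJ_0^2\dvol_{g_0}$, so $\lambda=0$ and $I_a=0$. Hence
 \begin{equation*}
  0=\mF'(w)w=\int_M\bigl((\Delta w)^2+3t\lv\nabla w\rv^2\Delta w+2t\lv\nabla w\rv^4\bigr)\dvol .
 \end{equation*}
 Since $0\leq t<\frac89$, this forces $\Delta w=0$.

 If $n=3$, consider the path $s\mapsto\psi+s$. By~\eqref{eqn:E3} and~\eqref{eqn:summands}, the derivative of $\mF$ at $s=0$ is nonpositive, and is negative if $\lambda>0$. It also equals $I_a\int\dot w\dvol_g$, where $\dot w<0$. Therefore $\lambda=0$ and $I_a=0$. Now~\eqref{eqn:total} and~\eqref{eqn:E3} give $\tf\nabla^2\psi=0$, and the Bochner formula gives $\Delta\psi=0$.
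\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigidity}]
 By Lemma~\ref{sign} we may assume that $I_a>0$. Then $J>0$ by Theorem~\ref{positivity}, and Proposition~\ref{wu} applies.
\end{proof}

\section{Proof of Theorem~\ref{sharpness}}
\label{sec:sharpness}

In this section $n\geq4$. Theorem~\ref{sharpness} is the union of Propositions~\ref{below}, \ref{above}, \ref{mountain}, and~\ref{exceptional}.

\subsection{The case $a<-4$, $a\neq a_n$}

Here $\beta<0$. Consider $g=dr^2+f(r)^2g_{S^{n-1}}$ and set
\begin{equation*}
 \xi:=\frac{f'}{f},\qquad K:=\frac{1-(f')^2}{f^2},\qquad D:=J-\frac n2K,\qquad N:=(n-2)J+n\beta K .
\end{equation*}
The curvature formulas for a warped product give $\lv E\rv^2=\frac{n-1}{n}D^2$ and
\begin{equation}
 \label{eqn:warped}
 f''=-f\left(J-\frac{n-2}{2}K\right),\qquad K'=2\xi D,\qquad D'=J'-n\xi D .
\end{equation}
In particular, $I_a=-J''-(n-1)\xi J'+cJ^2-\beta D^2$. We impose the equation
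\begin{equation}
 \label{eqn:ode}
 J''=\xi J'+ND,\qquad\text{that is,}\qquad (J'/f)'=ND/f .
\end{equation}
It implies that
\begin{equation}
 \label{eqn:first-integral}
 \frac1nI_a=-\xi J'-\frac12J^2+\frac{n-2}{2}JK+\frac{n\beta}{4}K^2 .
\end{equation}
Differentiating the right side, using \eqref{eqn:warped}, \eqref{eqn:ode}, and $\xi'=-D-K-\xi^2$, shows that $I_a$ is constant.

We solve~\eqref{eqn:ode}, a fourth-order equation for $f>0$, with
\begin{equation*}
 f(0)=1,\qquad f'(0)=0,\qquad J(0)=j_0,\qquad J'(0)=0 .
\end{equation*}
The solution is even. It continues as long as $f$, $1/f$, $J$, and $K$ stay bounded. It is not Einstein if $j_0\neq\frac n2$. Our task is to choose $j_0$ so that the next lemma applies.

\begin{lemma}
 \label{closing}
 Suppose that $f$ decreases to zero as $r\nearrow\rho<\infty$, and that $J$ and $K$ remain bounded. Then $g$ extends from $(-\rho,\rho)\times S^{n-1}$ to a smooth metric in the round conformal class of $S^n$.
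\end{lemma}

\begin{proof}
 Put $\lv x\rv:=\exp\bigl(-\int_0^rf^{-1}\bigr)$, so that $g=(f/\lv x\rv)^2\lv dx\rv^2=:y^{4/(n-2)}\lv dx\rv^2$. Since $f'=-1+O(f^2)$, we have $\bigl(\log(f/\lv x\rv)\bigr)'=O(f)$. So $y$ has a positive limit at $x=0$. For $x\neq0$,
 \begin{equation*}
  -\Delta_xy=\frac{n-2}{2}Jy^{\frac{n+2}{n-2}},\qquad -\Delta_x(yJ)=y^{\frac{n+2}{n-2}}L_2J .
 \end{equation*}
 By~\eqref{eqn:L2J}, the functions $y$, $yJ$, and both right sides are bounded near the origin. Hence the equations hold across it, and $y,J\in C^{1,1/2}$. If $J\in C^{k,1/2}$, then the first equation gives $y\in C^{k+2,1/2}$, and the second, with~\eqref{eqn:L2J}, gives $J\in C^{k+2,1/2}$. The other pole is symmetric.
\end{proof}

We record four facts about solutions with $j_0\neq\frac n2$. Set $j_\ast:=-\frac{n\beta}{n-2}>0$.
\begin{enumerate}
 \item[(F1)] The functions $D$ and $J'$ have no common zero, because they solve a homogeneous linear system.
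 \item[(F2)] At a point where $J'=J''=0$ we have $N=0$, and so $J'''=2n\beta\xi D^2$.
 \item[(F3)] We have $f''(0)=\frac{n-2}{2}-j_0$ and $J''(0)=(n-2)(j_0-j_\ast)D(0)$. If $j_0=j_\ast$, then $J'=\frac13n\beta f''(0)D(0)^2r^3+O(r^5)$.
 \item[(F4)] If $j_0=\frac n2+s$, then linearizing at $f=\cos r$ gives $D=sy\cos^2r+O(s^2)$ locally smoothly on $[0,\frac\pi2)$, where $y(0)=1$, $y'(0)=0$, and
 \begin{equation*}
  (y'\cos^{n+3}r)'=\frac{n-1}{2}(a-a_n)\,y\cos^{n+3}r .
 \end{equation*}
 Integrating twice shows that $y$ changes sign if $a<a_n$, whereas $y>0$ and $y\cos^2r\to\infty$ as $r\to\frac\pi2$ if $a>a_n$.
\end{enumerate}

\begin{proposition}
 \label{below}
 If $a<a_n$, then the round conformal class of $S^n$ contains a non-Einstein metric with constant $I_a$.
\end{proposition}

\begin{proof}
 Here $\beta<-\frac n2$, so $j_\ast>\frac n2$. Let $j_0\in(\frac n2,j_\ast)$. By (F3), the inequalities $D>0$ and $J'<0$ hold for small $r>0$. Let $(0,\rho)$ be the largest interval on which the solution exists and satisfies them. We say that the solution \emph{exits} if it continues past $\rho$. Initially $f'<0$, and while this holds $f$ and $K$ decrease from the value $1$. Thus $(f')^2\geq1-f^2$, and $f'<0$ up to and including the time of exit.

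 Let $U_1$ be the set of $j_0$ for which the solution exits with $D(\rho)=0$, and $U_2$ the set for which it exits with $J'(\rho)=0$. These are disjoint by (F1). On $U_1$ we have $D'(\rho)=J'(\rho)<0$. On $U_2$ we have $J''(\rho)>0$; otherwise $J''(\rho)=0$, and (F2) gives $J'''(\rho)>0$, which is incompatible with $J'<0$ on $(0,\rho)$. So both sets are open.

 For $j_0$ near $\frac n2$, (F4) shows that $D$ has a zero, up to which $N<0$ and hence $J'<0$. So $U_1\neq\emptyset$. For $j_0=j_\ast$, (F3) gives $J'>0$ and $D>0$ for small $r>0$. So $U_2$ contains all $j_0$ slightly less than $j_\ast$. By connectedness, some solution does not exit.

 For this solution $\xi J'>0$. The quadratic form in $(J,K)$ in~\eqref{eqn:first-integral} is negative definite, so $J$ and $K$ are bounded. Since $f'\leq-\sqrt{1-f^2}$, we have $\rho<\infty$, and necessarily $f\to0$. Apply Lemma~\ref{closing}.
\end{proof}

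\begin{proposition}
 \label{above}
 If $a_n<a<-4$, then the round conformal class of $S^n$ contains a non-Einstein metric with constant $I_a$ and $J>0$.
\end{proposition}

\begin{proof}
 Where $K>0$, set $j:=J/K$ and $Z:=Kj'=J'-2j\xi D$. Equations~\eqref{eqn:warped} and~\eqref{eqn:ode} give $f''=-fK(j-\frac{n-2}{2})$ and
 \begin{equation}
  \label{eqn:Z}
  \begin{split}
  Z'&=(n+1-4j)\xi Z+DK\Theta,\\
  \Theta&:=2j(n+2-2j)\frac{(f')^2}{1-(f')^2}+2j^2+n\beta .
  \end{split}
 \end{equation}
 Let $j_1:=\min\bigl\{\frac n2,j_\ast,\sqrt{(n-2)j_\ast/2}\bigr\}$ and $j_0\in[0,j_1)$. Then $D(0)<0$, $J''(0)>0$, and $j''(0)>0$. Let $(0,\rho)$ be the largest interval on which the solution exists and
 \begin{equation*}
  D<0,\qquad J'>0,\qquad j'>0 .
 \end{equation*}
 There, and at the time of exit, $0<J\leq\frac n2K$. Let $U_1$ be the set of $j_0$ for which the solution exits with $D(\rho)=0$, and $U_2$ the set for which it exits with $D(\rho)<0$.

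 \underline{Step 1}: $U_1$ and $U_2$ are open in $[0,j_1)$. On $U_1$, (F1) gives $D'=Z=J'>0$ at $\rho$, so $U_1$ is open. For $U_2$ it suffices to show that $J'$ or $j'$ is negative just after $\rho$.

 If $\xi(\rho)>0$, then $Z>J'$ at $\rho$, so $J'(\rho)=0$. Since $J'>0$ on $(0,\rho)$, (F2) excludes $J''(\rho)=0$. Thus $J''(\rho)<0$.

 If $\xi(\rho)=0$, then $f'=J'=0$ at $\rho$. The solution is then symmetric about $\rho$, and $J'$ changes sign.

 If $\xi(\rho)<0$, then $Z(\rho)=0$. Also $f''$ is negative somewhere in $(0,\rho)$, and $j$ is increasing, so $f''(\rho)<0$. Hence $\Theta'(\rho)>0$. If $Z'(\rho)=0$, then~\eqref{eqn:Z} gives $\Theta(\rho)=0$ and $Z''(\rho)<0$, which is incompatible with $Z>0$ on $(0,\rho)$. Thus $Z'(\rho)<0$.

 \underline{Step 2}: Lemma~\ref{closing} applies to any solution which does not exit. Suppose first that $f'\geq0$ on $(0,\rho)$. Then $K$ decreases, and it stays away from zero because $K\geq\frac2nJ$. As $1\leq f\leq K^{-1/2}$, we find that $f$ is bounded and $\rho=\infty$. But $j$ is increasing, so either $f''>0$ throughout or $f''$ is eventually less than a negative constant. Both are impossible.

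 Thus, from some time on, $f'<0$, $f''<0$, and $2j\geq n-2+\alpha$ for a constant $\alpha>0$. So $\rho<\infty$. Since $0<J<\frac n2K\leq\frac n2f^{-2}$, we must have $f\to0$. Near $\rho$, the function $K$ increases and $K'/K=(2j-n)f'/f$, so $K\leq Cf^{\alpha-2}$. Equation~\eqref{eqn:first-integral} gives $J'\leq CfK^2$, and $j'>0$ means that $jK'<J'$. Therefore $(\log K)'\leq Cf^{\alpha-1}$. This is integrable, so $K$ and $J$ are bounded.

 \underline{Step 3}: $0\in U_1$. If $j_0=0$, then $f''(0)>0$ and~\eqref{eqn:first-integral} reads
 \begin{equation*}
  \xi J'=\frac12J\bigl((n-2)K-J\bigr)-\frac{n\beta}{4}(1-K^2).
 \end{equation*}
 If $f'>0$ on $(0,r)$, then $K(r)<1$. As $J\leq\frac n2K\leq(n-2)K$, the right side is then positive at $r$. Hence $f'$, $J'$, and $Z$ are positive up to and including the time of exit. So $0\notin U_2$. By Step~2 the solution does exit.

 \underline{Step 4}: $U_2$ contains all $j_0$ slightly less than $j_1$. It suffices to find an $r>0$ such that $D<0$ on $[0,r]$ and one of $J'(r)$, $j'(r)$ is negative. There are four possibilities.

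 If $j_1=\frac n2$, use (F4): for $s<0$, we have $j=\frac n2+sy\cos^2r+O(s^2)$, and $y\cos^2r$ is positive and unbounded.

 If $j_\ast<\frac{n-2}{2}$, then $j_1=j_\ast$. By (F3), the solution with $j_0=j_1$ has $J'<0$ for small $r>0$. Use continuous dependence.

 If $j_\ast>\frac{n-2}{2}$ and $j_1<\frac n2$, then $2j_1^2+n\beta=0$ and $j_1>\frac{n-2}{2}$. The solution with $j_0=j_1$ has $\Theta(0)=j''(0)=0$ and $\Theta''(0)>0$, so $j'<0$ for small $r>0$. Again use continuous dependence.

 If $j_\ast=\frac{n-2}{2}$, then $j_0=j_1=j_\ast$ gives the cylinder $f\equiv1$. The linearized equations are $\dot J'=(n-2)\dot f'$ and $\dot f'''+2(n-2)\dot f'=0$, with $\dot f''(0)\neq0$. So $\dot J'$ changes sign.

 By connectedness, the solution does not exit for some $j_0\in(0,j_1)$. It has $J\geq j_0>0$, and Step~2 completes the proof.
\end{proof}

\subsection{Reduction to the two-sphere}
\label{subsec:reduction}

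Suppose that $\lambda>0$, and that $(M,g_0)$ is a nontrivial product which admits a Riemannian submersion with minimal fibers onto the unit $S^2$. The basic example is $S^2\times S^{n-2}$, with $\lambda=\frac1{n-1}$. Since $M$ is not a sphere, the only Einstein metrics in $[g_0]$ are the constant multiples of $g_0$~\cite{Obata}.

Pullback commutes with $\Delta$ and $\langle\nabla\cdot,\nabla\cdot\rangle$, and the Euler--Lagrange equations of~\eqref{eqn:F4} and~\eqref{eqn:E} involve only these operations. So we may regard $\mF$ and $\mE$ as functionals on $S^2$. From now on $\int$ without limits is the average over $S^2$, and $\mH$ is the space of functions in $W^{2,2}(S^2)$ which depend only on the height $z\in[-1,1]$. Define
\begin{align*}
 \Phi(w)&:=2\mF(w)-\frac12cJ_0^2\log\int e^{4w}, && w\in\mH,\ \int w=0, && \text{if }n=4,\\
 \Phi(v)&:=\mE(v)/\lV v\rV_p^2,\quad p:=\frac{2n}{n-4}, && v\in\mH,\ v>0, && \text{if }n\geq5 .
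\end{align*}
The space $\mH$ embeds compactly in $W^{1,q}(S^2)$ for all $q<\infty$, so critical points of $\Phi$ are smooth by elliptic regularity. By symmetry and Lemma~\ref{primitive}, they define metrics with constant $I_a$. \emph{It therefore suffices to find a nonconstant critical point of $\Phi$.}

The compact embedding also shows that bounded Palais--Smale sequences have convergent subsequences and that $\Phi$ is weakly lower semicontinuous, provided for $n\geq5$ that $v$ stays away from zero. The quadratic part of $\Phi$ at the constant solution acts on the $\mu$-eigenspace of $-\Delta$, for $\mu=2,6,\dotsc$, as multiplication by
\begin{equation}
 \label{eqn:hessian}
 (\mu-2J_0)(\mu+2cJ_0).
\end{equation}
In all our examples $J_0<1$.

Let $\omega:=1-z^2$, and let primes denote $z$-derivatives, so that $\Delta v=(\omega v')'$ and $\lv\nabla v\rv^2=\omega(v')^2$. Integration by parts gives
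\begin{equation}
 \label{eqn:z-identities}
 \begin{gathered}
 \int(\Delta v)^2=\int\bigl((\omega v'')^2+2\lv\nabla v\rv^2\bigr),\qquad
 \int\lv\nabla w\rv^2\Delta w=-\frac12\int\lv\nabla w\rv^2\omega w'',\\
 2\int S\Delta v=\int(S^2-S\omega v'')=\int\left(\frac23S^2+\frac{(\omega^2)'(v')^3}{3v}\right).
 \end{gathered}
\end{equation}
For $n\geq5$, set $B:=t\epsilon$, $k_1:=2+2(c-1)J_0$, and $k_0:=\epsilon^{-1}cJ_0^2$. Then
\begin{equation}
 \label{eqn:Ez}
 \begin{split}
 \mE(v)&=\int\bigl(h_B(\omega v'',S)+k_1\lv\nabla v\rv^2+k_0v^2\bigr),\\
 h_B(x,y)&:=x^2-Bxy+(1+\epsilon)By^2 .
 \end{split}
\end{equation}
The form $h_B$ is positive definite exactly when $0<B<4(1+\epsilon)$.

\subsection{The case $a>0$}

Take $M=S^2\times S^{n-2}$. Now $t<0$ and $c>1$. By~\eqref{eqn:hessian}, the constant solution is a nondegenerate local minimum, up to scaling, and we look for a mountain pass. When $n\geq5$ the difficulty is to keep $v$ away from zero. In that case set $b:=-B>0$, and define $\theta\in(0,\frac13)$ by
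\begin{equation*}
 \theta(1-\theta)=b(1-3\theta).
\end{equation*}
Note that $\theta<b$. With this choice the term $S\Delta v$ cancels when we vary~\eqref{eqn:E} in the direction $v^\theta$:
\begin{multline}
 \label{eqn:coercive}
 \frac12\mE'(v)v^\theta=\int v^{\theta-1}\Bigl(\theta(\Delta v)^2+b\bigl(\theta(1-\theta)+\epsilon(1-2\theta)\bigr)S^2\\
 +2\theta(c-1)J_0\lv\nabla v\rv^2+k_0v^2\Bigr).
\end{multline}
Every coefficient is positive. In particular, this controls $v^{(1+\theta)/4}$ in $W^{1,4}$. We combine this with a unique continuation property, proved by a test function argument in the style of~\cite{MP}.

\begin{lemma}
 \label{continuation}
 Let $n\geq5$ and $a>0$. Let $v_i\in\mH$ be smooth and positive, with $v_i^{(1+\theta)/4}$ bounded in $W^{1,4}(S^2)$. Suppose that there is a $C$ such that $\mE'(v_i)\chi\leq C\int v_i\chi$ for all $i$ and all $0\leq\chi\in\mH$. If $v_i\to v_\infty\not\equiv0$ uniformly, then $v_\infty>0$.
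\end{lemma}

\begin{proof}
 Otherwise, after a reflection, there is a $z_0\in[-1,1)$ such that $v_\infty(z_0)=0$ and $v_\infty>0$ just to the right of $z_0$. Put $\zeta:=z-z_0$. Let $d\in\{0,2\}$ be the order of vanishing of $\omega^2$ at $z_0$, and let $\kappa_0:=\frac{3-d}{1+\theta}$. The function $y:=v_\infty^{(1+\theta)/4}$ satisfies $\int\omega^2(y')^4<\infty$, so H\"older's inequality gives
 \begin{equation}
  \label{eqn:decay}
  v_\infty=o(\zeta^{\kappa_0})\qquad\text{as }\zeta\searrow0 .
 \end{equation}

 Write $v=v_i$, $X:=v'/v$, and $A:=\frac23+\epsilon$. By~\eqref{eqn:E} and~\eqref{eqn:z-identities}, if $\chi\in C^4$ is compactly supported in $(-1,1)$, then
 \begin{multline}
  \label{eqn:weak}
  \frac12\mE'(v)\chi=\int v\Bigl((\omega^2\chi'')''-k_1(\omega\chi')'+k_0\chi\\
  +bA\omega^2(\chi X^4-2\chi'X^3)+\frac b6(\omega^2)'(\chi X^3-3\chi'X^2)\Bigr).
 \end{multline}
 For a small $T>0$ and a large integer $N$, define, on $0<\zeta<T$,
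 \begin{equation*}
  \chi:=\zeta^{3-d-\kappa_0}\bigl(1-(\zeta/T)^{1/N}\bigr)^N,\qquad m:=-\frac{\zeta\chi'}{\chi},\qquad \kappa:=m+3-d,
 \end{equation*}
 and extend $\chi$ by zero. Then $\kappa=\kappa_0-1+\bigl(1-(\zeta/T)^{1/N}\bigr)^{-1}$. It follows that
 \begin{equation*}
  \kappa\geq\kappa_0>\tfrac34(3-d),\qquad -\theta\kappa\leq m\leq\kappa,\qquad
  \lv(\zeta\partial_\zeta)^l\kappa\rv\leq CN^{-1}\kappa^{l+1}\quad(1\leq l\leq3).
 \end{equation*}
 Set $Y:=\zeta X$. The integrand of~\eqref{eqn:weak}, minus any fixed multiple of $v\chi$, equals
 \begin{equation}
  \label{eqn:integrand}
  v\chi\omega^2\zeta^{-4}\Bigl(\mP(Y)+O(T+N^{-1})(\kappa^4+Y^4)\Bigr),
 \end{equation}
 where the implied constant is independent of $i$, $T$, and $N$, and
 \begin{equation*}
  \mP(Y):=m(m+1)\kappa(\kappa-1)+bA(Y^4+2mY^3)+\frac{bd}{6}(Y^3+3mY^2).
 \end{equation*}

 We claim that there is a $c_0=c_0(b)>0$ such that
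 \begin{equation}
  \label{eqn:tangent}
  \mP(Y)\geq\mP'(\kappa)(Y-\kappa)+c_0(\kappa^4+Y^4).
 \end{equation}
 Indeed, $\mP(Y)=\mP(\kappa)+\mP'(\kappa)(Y-\kappa)+b(Y-\kappa)^2R$, where, with $U:=Y+\kappa+m$,
 \begin{align*}
  R&=A(U^2+2\kappa^2+2m\kappa-m^2)+\frac d6(U+\kappa+2m)\\
  &\geq\frac23U^2-\frac13\lv U\rv+\frac{22}{27}\kappa^2\geq\frac12(U^2+\kappa^2).
 \end{align*}
 If $d=2$, then $\mP(\kappa)=m^2\kappa^2+bA\kappa^3(\kappa+2m)+\frac b3\kappa^2(\kappa+3m)\geq\frac29b\kappa^4$. If $d=0$, then $\mP(\kappa)=\kappa(\kappa-2)\bigl(m(\kappa-1)+3bA\kappa^2\bigr)\geq\frac19b\kappa^4$, because $\kappa>\frac94$ and $\theta<b$. This proves~\eqref{eqn:tangent}.

 Next, $(v\chi\omega^2\zeta^{-3})'=v\chi\omega^2\zeta^{-4}\bigl(Y-\kappa+O(T)\bigr)$, and $\mP'(\kappa)$ is a cubic polynomial in $\kappa$. So an integration by parts turns the contribution of $\mP'(\kappa)(Y-\kappa)$ into an error of the kind appearing in~\eqref{eqn:integrand}. Fix $T$ and $N$ so that all these errors total at most half of the last term in~\eqref{eqn:tangent}.

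 Finally, apply the hypothesis to $\chi\varphi^4$, where $\varphi:=\varphi_0(\zeta/r)$ is a cutoff which vanishes for $\zeta\leq r$ and equals $1$ for $\zeta\geq2r$. The terms in which $\varphi$ is differentiated are supported in $[r,2r]$. For small $r$ they are bounded by $Cv\chi\omega^2\zeta^{-4}(1+\varphi^3\lv Y\rv^3)$. Young's inequality therefore gives
 \begin{equation*}
  \int_{2r}^Tv_i\chi\omega^2\zeta^{-4}\,d\zeta\leq C\int_r^{2r}v_i\zeta^{-1-\kappa_0}\,d\zeta,
 \end{equation*}
 with $C$ independent of $i$ and $r$. Let $i\to\infty$ and then $r\to0$. By~\eqref{eqn:decay}, $v_\infty$ vanishes for $0<\zeta<T$, a contradiction.
\end{proof}

\begin{proposition}
 \label{mountain}
 If $a>0$, then the conformal class of the Einstein product $S^2\times S^{n-2}$ contains a non-Einstein metric with constant $I_a$.
\end{proposition}

\begin{proof}
 \underline{Case 1}: $n=4$. Since $t<0$, we have $\Phi(sz)\to-\infty$ as $s\to\infty$. By~\eqref{eqn:F4},
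 \begin{equation*}
  3\Phi(w)-\Phi'(w)w\geq\int(\Delta w)^2-C(1+\lV w\rV_\infty),
 \end{equation*}
 so Palais--Smale sequences are bounded. The Mountain Pass Theorem~\cite{AR} gives a nonzero critical point.

 \underline{Case 2}: $n\geq5$. For small $\eta>0$ consider
 \begin{equation*}
  \Phi_\eta(v):=\mE(v)-\eta\int v^{-4}\qquad\text{on}\qquad\Sigma:=\{v\in\mH:v>0,\ \lV v\rV_p=1\}.
 \end{equation*}
 Since $t<0$, we have $\mE(v)\leq C\lV v\rV_\mH^2$. Also, a nonnegative $v\in\mH\subset C^{1/2}(S^2)$ with $\int v^{-4}<\infty$ has no zero. Hence the superlevel sets of $\Phi_\eta$ are closed in $\mH$, and the usual deformation argument applies on $\Sigma$.

 There is a $c_1>0$ such that $\Phi_\eta\geq\mE(1)+c_1$ on the boundary of a small ball about $1$ in $\Sigma$, for all small $\eta$. Along the path $(1+sz^2)/\lV1+sz^2\rV_p$, $s\geq0$, the functional $\mE$ is bounded and $\Phi_\eta\to-\infty$. So $\Phi_\eta$ has a Palais--Smale sequence at a level in $[\mE(1)+c_1,C]$, with $C$ independent of $\eta$. Along it,
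 \begin{equation}
  \label{eqn:PS}
  \Phi_\eta'(v)\chi=\Lambda\int v^{p-1}\chi+o(1)\lV\chi\rV_\mH
 \end{equation}
 for some numbers $\Lambda=\Lambda(v)$. We bound
 \begin{equation*}
  \mN:=\int\Bigl(v^{\theta-1}\bigl((\Delta v)^2+S^2+v^2\bigr)+\eta v^{\theta-5}\Bigr).
 \end{equation*}

 The function $y:=v^{(1+\theta)/4}$ satisfies $\lV y\rV_{C^{1/2}}^4\leq C\lV y\rV_{W^{1,4}}^4\leq C\mN$. Hence $1\leq(\max v)^{1+\theta}\leq C\mN$. Moreover, $y\leq2\min y$ on a disk of area at least $(\min v)^{1+\theta}/(C\mN)$, so $\eta(\min v)^{2\theta-4}\leq C\mN^2$. As $\min v\leq1$, it follows that
 \begin{equation*}
  \lV v\rV_\mH^2\leq C(\max v)^{1-\theta}\mN\leq C\mN^2,\qquad
  \lV v^\theta\rV_\mH^2\leq C(\min v)^{\theta-1}\mN\leq C_\eta\mN^2 .
 \end{equation*}
 Taking $\chi=v$ in~\eqref{eqn:PS} gives $\Lambda=2\Phi_\eta(v)+6\eta\int v^{-4}+o(\mN)$. Taking $\chi=v^\theta$, and using $\int v^{p-1+\theta}\leq1$, then gives
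 \begin{equation*}
  \mE'(v)v^\theta+4\eta\int v^{\theta-5}\leq C+6\eta\int v^{-4}+o(\mN).
 \end{equation*}
 Since $6v^{-4}\leq3v^{\theta-5}+C$, Equation~\eqref{eqn:coercive} shows that $\mN+\lv\Lambda\rv\leq C$ far out in the sequence, with $C$ independent of $\eta$.

 For fixed $\eta$ the sequence is thus bounded in $\mH$ and bounded away from zero. A subsequence converges to a smooth critical point $v_\eta$, with $\mN+\lv\Lambda\rv\leq C$. For $\chi\geq0$,
 \begin{equation*}
  \mE'(v_\eta)\chi=\int\bigl(\Lambda v_\eta^{p-1}-4\eta v_\eta^{-5}\bigr)\chi\leq C\int v_\eta\chi .
 \end{equation*}
 Along a sequence $\eta\to0$, the $v_\eta$ converge uniformly to some $v_\infty$ with $\lV v_\infty\rV_p=1$. Lemma~\ref{continuation} gives $v_\infty>0$. Therefore these $v_\eta$ form a bounded Palais--Smale sequence for $\Phi$ which stays away from zero. So $v_\infty$ is a critical point with $\Phi(v_\infty)\geq\Phi(1)+c_1$, and it is not constant.
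\end{proof}

\subsection{The case $a=a_n$}

Here $c=-\frac{2(n+1)}{n}$ and $t=\frac{n(n+4)}{4(n-1)}$. By~\eqref{eqn:hessian}, the constant solution is unstable in the direction $z$ when $\frac1{n+1}<\lambda\leq\frac1{n-1}$.

\begin{proposition}
 \label{exceptional}
 If $a=a_n$, then the conformal class of some closed Einstein $n$-manifold of positive scalar curvature contains a non-Einstein metric with constant $I_a$.
\end{proposition}

\begin{proof}
 For $n\leq6$ we take $M=S^2\times S^{n-2}$ and show that $\Phi$ has a minimizer. By instability, it is not constant.

 \underline{Case 1}: $n=4$. By~\eqref{eqn:F4}, \eqref{eqn:z-identities}, and Jensen's inequality,
 \begin{equation*}
  \Phi(w)\geq\int\bigl((\omega w'')^2-t\omega w''\lv\nabla w\rv^2+t\lv\nabla w\rv^4-C\lv\nabla w\rv^2\bigr).
 \end{equation*}
 Since $t=\frac83<4$, the functional $\Phi$ is coercive, and so has a minimizer.

 \underline{Case 2}: $n\in\{5,6\}$. Here $k_0<0$, and $(B,\epsilon,k_1)$ equals $(\frac{45}{8},2,-\frac94)$ or $(3,1,-2)$. In both cases $h_B$ is positive definite and $h_B(x,y)\geq\frac{15}{8}\lv k_1\rv y^2$. Take a minimizing sequence with $\lV v\rV_p=1$. Since $\int\lv\nabla v\rv^2\leq\lV S\rV_2\lV v\rV_2$, Equation~\eqref{eqn:Ez} bounds $\lV v\rV_\mH$ and $\lV S\rV_2$. It remains to exclude $\min v\to0$.

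 Let $\Psi(z):=\int_0^z\omega^{-2/3}\,dz$. It is odd, and it is convex on $[0,1]$, so $\lv\Psi(z)\rv\leq\Psi(1)\lv z\rv$. Also $\Psi(1)\leq\int_0^1(1-z)^{-2/3}(1-\frac z3)\,dz=\frac94$. For any $z_0$, convexity in $\Psi(z_0)$ gives
 \begin{equation*}
  \int_{-1}^1\lv\Psi(z)-\Psi(z_0)\rv^3dz\leq\int_{-1}^1\bigl(\Psi(z)+\Psi(1)\bigr)^3dz\leq4\Psi(1)^3<48 .
 \end{equation*}
 With $y:=\sqrt v$ we have $S^2=16\omega^2(y')^4$. By H\"older's inequality,
 \begin{equation*}
  \bigl(y(z)-y(z_0)\bigr)^4\leq\frac1{16}\lv\Psi(z)-\Psi(z_0)\rv^3\int_{-1}^1S^2\,dz .
 \end{equation*}
 Hence $\int(y-\min y)^4\leq3\int S^2$. If $\min v\to0$, then $\int\lv\nabla v\rv^2\leq\sqrt3\int S^2+o(1)$. As $\sqrt3<\frac{15}{8}$, this gives $\mE(v)\geq k_0+o(1)$, contradicting $\inf\Phi<\Phi(1)=k_0$.

 \underline{Case 3}: $n\geq7$. We use the Einstein circle bundles of Wang and Ziller~\cite{WZ} to vary $\lambda$. For $\rho\in(\frac12,1)$, consider the product of two-spheres with Gauss curvatures $\kappa_1=1$ and $\kappa_2=3\rho-1$, and the two-form
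 \begin{equation*}
  f_1\,dA_1+f_2\,dA_2,\qquad f_1:=\sqrt{2(1-\rho)},\qquad f_2:=\sqrt{2(2\rho-1)} .
 \end{equation*}
 The ratio $\kappa_2f_1/f_2$ of its periods is rational for a dense set of $\rho$. For these $\rho$, it is the curvature of a connection $\vartheta$ on a circle bundle $X^5$ with fibers of suitable length. The sum of $\vartheta^2$ and the base metric has geodesic fibers, and its Ricci eigenvalues are $\kappa_i-\frac12f_i^2=\rho$ and $\frac12(f_1^2+f_2^2)=\rho$. Thus $M=X\times S^{n-5}$, with the sphere suitably scaled, is as in Section~\ref{subsec:reduction}, with $\lambda=\frac{\rho}{n-1}$. Since $\frac12<\frac{n-1}{n+1}<1$, it suffices to find a nonconstant critical point of $\Phi$ on $S^2$ for every $\lambda$ slightly larger than $\lambda_\ast:=\frac1{n+1}$.

 Normalize $\int v=1$. At $\lambda=\lambda_\ast$, the kernel of the Hessian~\eqref{eqn:hessian} is spanned by $z$. Lyapunov--Schmidt reduction yields a smooth function $\phi_\lambda(s)$, where $s$ is the coefficient of $z$ in $v$, whose critical points give critical points of $\Phi$. The quadratic part of the equation sends $z$ to an even quadratic polynomial. So $\phi_{\lambda_\ast}(s)=\Phi(v_s)$, where
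 \begin{equation*}
  v_s=1+sz+\frac x2s^2\left(z^2-\frac13\right)+O(s^3)
 \end{equation*}
 for some $x\in\mathbb R$. At $\lambda_\ast$, Equation~\eqref{eqn:Ez} reads
 \begin{equation*}
  \mE(v)-k_0\lV v\rV_p^2=\int h_B(\omega v'',S)-\frac{n}{n+1}\left(\int\lv\nabla v\rv^2-2\,\frac{\lV v\rV_p^2-\lV v\rV_2^2}{p-2}\right).
 \end{equation*}
 At $v=v_s$, modulo $O(s^5)$, the first integral is $\frac8{15}h_B(x,1)s^4$, and the expression in parentheses is
 \begin{equation*}
  \frac{4x^2-4(p-1)x+(p-1)(p+2)}{45}\,s^4=\frac4{45}h_{p-1}(x,1)s^4 .
 \end{equation*}
 Now $B=\frac{n}{2(n-1)}(p-1)$. Therefore $6h_B-\frac n{n+1}h_{p-1}$ is a positive multiple of $h_{B'}$, where $0<B'<p-1<4(1+\epsilon)$. This form is positive definite, so $s=0$ is a strict local minimum of $\phi_{\lambda_\ast}$. Consequently, for $\lambda$ slightly larger than $\lambda_\ast$, the function $\phi_\lambda$ has a local minimum near $0$. It is not at $0$, because $\phi_\lambda''(0)<0$.
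\end{proof}

\end{document}
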